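\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\limsup}{\varlimsup}
\renewcommand{\liminf}{\varliminf}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\title[Gaps between sums of powers]
{On the gaps between sums of powers \\ of a number greater than $\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J17; Secondary 11K16, 11R06}
\keywords{Power sum, spectrum, Perron number, Mahler measure.}

\begin{document}

\begin{abstract}
Let $1<q<2$ and let $L(q)$ be the upper limit of the gaps between consecutive finite sums of distinct powers of $q$. The published criteria for $L(q)=0$ require $q\le\sqrt2$. We prove that if $\sqrt2<q<1.5213\dots$, then $L(q)=0$, except possibly when $q$ is a Perron number with Mahler measure at most $2\sqrt5$ and with no conjugate in $(-\infty,-1)$. Roots of polynomials with coefficients $0,\pm1$ are allowed. For the digits $0,1,\dots,m$ with $m\ge3$ odd, we prove a similar theorem on an interval which ends within $2/(m+1)$ of the best possible bound.
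\end{abstract}

\maketitle

\section{Introduction and auxiliary results}

For $q>1$ and an integer $m\ge1$, put
\[
Y^m(q)=\left\{\sum_{i=0}^n a_iq^i\mid a_i\in\{0,1,\dots,m\},\ n\ge0\right\}
=\{y_0<y_1<\dots\}
\]
and
\[
l_m(q)=\liminf_{n\to\infty}(y_{n+1}-y_n),\qquad
L_m(q)=\limsup_{n\to\infty}(y_{n+1}-y_n).
\]
We omit the index when $m=1$. The problem, which goes back to Erd\H os, Jo\'o and Komornik \cite{EJK,EK}, is to decide when these quantities vanish. Both are positive if $q$ is a Pisot number.

An algebraic integer $q>1$ is a {\em Perron number} if all its other conjugates have modulus less than $q$. Sidorov and Solomyak \cite{SS} proved that $l(q)=0$ if $q\in(1,2)$ is not Perron, or if it has a conjugate $\alpha$ with $q|\alpha|<1$. They also obtained $L(q)=0$ in these cases, provided that $q<\sqrt2$ and, in the first case, that $-q$ is not a conjugate of $q$. Building on work of Akiyama and Komornik \cite{AK}, Feng \cite{Feng} settled the question for $l_m$: it vanishes precisely when $q<m+1$ and $q$ is not Pisot.

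Much less is known about $L_m$. Komornik conjectured that $L(q)=0$ for all non-Pisot $q<\frac{1+\sqrt5}2$; see \cite[Section~1]{Feng}. This is known for $q\le2^{1/3}$ \cite{AK}, for $q=\sqrt2$ \cite{EJK}, and for $q<\sqrt2$ with $q^2$ not Pisot \cite{Feng}. We know of no published example of a number $q>\sqrt2$ with $L(q)=0$.

For general $m$ the natural bound is Baker's generalized golden ratio \cite{Ba1},
\[
\CG(2k)=k+1,\qquad \CG(2k+1)=\tfrac12\bigl(k+1+\sqrt{k^2+6k+5}\bigr).
\]
Indeed, for $\CG(m)<q\le m+1$ some point of $(0,m/(q-1))$ has only one expansion in base $q$, and that expansion is periodic \cite{Ba1}. This is incompatible with $L_m(q)=0$; see \cite{EK} and \cite[Theorem~2.4]{Ba2}. On the other hand, $Y^{2k}(q)=Y^k(q)+Y^k(q)$, so Feng's theorem and the lemmas of \cite[Section~2]{AK} give $L_{2k+1}(q)=L_{2k}(q)=0$ for all non-Pisot $q<k+1$. Thus only odd $m$ remain.

Our aim is to pass the bounds $\sqrt2$ and $k+1$. From now on $m=2k+1$. Let $q_1\approx1.52138$ be the real root of $x^3=x+2$, and for $m\ge3$ let $q_m$ be the positive root of $x^2=(k+1)x+k$. For $m\ge3$ we have $0<\CG(m)-q_m<2/(m+1)$. We assume throughout that
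\begin{equation}\label{eq:range}
\sqrt2<q<q_1\ \text{ if } m=1,\qquad k+1<q<q_m\ \text{ if } m\ge3.
\end{equation}
In particular, $q<k+2$. We show that in this range $L_m(q)=0$ if $q$ is not Perron (Theorem~\ref{thm:1}) or if its Mahler measure is large enough (Theorem~\ref{thm:2}). This does not prove Komornik's conjecture; what is left open is described in Section~\ref{sec:final}.

As in \cite{EJK,EK,AK}, we approximate a large number roughly and then add many small corrections. In those papers a fixed share of the digits is reserved for the corrections, and for $m=1$ this is the source of the bound $\sqrt2$. Here the corrections occupy a sparse set of positions which is allowed to vary.

\medskip
Put $\kappa=\max(1,k)$. A {\em word} is a finite string of integers of modulus at most $\kappa$. For $w=e_1\dots e_n$ put
\[
T_w(r)=q^nr-\sum_{j=1}^ne_jq^{n-j}.
\]
If $m\ge3$, every word is called {\em admissible}. If $m=1$, a word is admissible when each of its non-zero digits is immediately preceded, within the word, by two zeros. Prefixes and concatenations of admissible words are admissible. Let
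\[
Q(x)=\begin{cases}x^3-x^2-1,&m=1,\\ x-k-1,&m\ge3,\end{cases}
\qquad P_w(x)=x^nQ(x)-\sum_{j=1}^ne_jx^{n-j},
\]
so that $P_w(q)=T_w(Q(q))$.

\begin{lemma}\label{lem:insert}
If $P_w(q)$ takes arbitrarily small non-zero values as $w$ runs over the admissible words, then $L_m(q)=0$.
\end{lemma}

\begin{proof}
For an integer $e$ with $|e|\le m$, let $B(e)$ be the progression with difference $1$ running from $-\frac{m-|e|}2$ to $\frac{m-|e|}2$. If $b\in B(e)$, then both numbers $b+\frac m2\pm\frac e2$ belong to $\{0,\dots,m\}$. An {\em $e$-step} replaces a real number $v$ by $v'=qv-b$, where $b$ is an element of $B(e)$ nearest to $qv$. Thus
\begin{equation}\label{eq:step}
|v'|\le\max\Bigl\{\frac12,\ q|v|-\frac{m-|e|}2\Bigr\}.
\end{equation}
Put $I=[-\frac12,\frac12]$. Since $q<k+2$, an $e$-step with $|e|\le k$ maps $I$ into itself.

\smallskip\noindent
{\bf Claim.} {\em There is an $N_0$ with the following property. From any $v\in I$, at most $N_0$ zero steps lead to a point such that, for every admissible $w$, the steps given by the coefficients of $P_w$ (leading coefficient first), followed by two zero steps, end in $I$.}

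\smallskip
Let $m=1$. Then a $\pm1$-step is multiplication by $q$. A zero step maps $v\in(q^{-3},\frac12]$ to $qv-\frac12$, which exceeds $-q^{-3}$ and is at most $v-\frac{2-q}2$. Negative $v$ behave symmetrically, so we reach $|v|\le q^{-3}$ in a bounded number of steps. The coefficients $1,-1$ now give $|v|\le q^{-1}$, and the next coefficient, $0$, brings us into $I$. The remaining steps form a concatenation of the strings $0$ and $\pm1,0,0$. The latter maps $I$ into $I$ by \eqref{eq:step}, because $(q^3-q-1)/2<\frac12$.

Let $m\ge3$. Only the first two coefficients, $1$ and $-(k+1)$, need attention. A $1$-step from $v\in I$ gives $|v'|=\|qv\|$, the distance from $qv$ to the nearest integer. The next step therefore ends in $I$ if $\|qv\|\le\frac{k+1}{2q}$. If this inequality fails, then $qv$ is within $\frac{q-k-1}{2q}$ of an element of $B(0)$. After one zero step we then have $|qv|<\frac{q-k-1}2<\frac k{2q}$, by \eqref{eq:range}. So we may take $N_0=1$, and the claim is proved.

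\smallskip
Fix $\e>0$ and an integer $R\ge q^{N_0+1}/\e$. By assumption, we can choose successively polynomials $P_1,\dots,P_R$ of the form $P_w$ and integers $s_j$ such that
\[
\e/q<q^{s_j}|P_j(q)|\le\e,\qquad s_1\ge N_0+2,\qquad
s_{j+1}\ge s_j+\deg P_j+N_0+3.
\]
Put $c=m/(q-1)$. The intervals $q^n[\frac{c-1}2,\frac{c-1}2+m+1]$ cover a half-line. Hence every large $y$ can be written as
\[
y=a_nq^n+\frac m2\sum_{i<n}q^i+q^nv,\qquad a_n\in\{0,\dots,m\},\quad v\in I,
\]
with $n>s_R+\deg P_R$. Starting from $v$, make one step at each of the positions $i=n-1,\dots,0$. Use zero steps, except that on arriving at the position $s_j+\deg P_j$ we apply the claim to $P_j$. The constant term of $P_j$ then falls at a position $s_j'\in[s_j-N_0,s_j]$. We obtain $q^nv=\sum_{i<n}b_iq^i+v_0$ with $v_0\in I$.

Put $\delta_j=q^{s'_j}P_j(q)$. By the definition of $B(e)$,
\[
y-v_0+\frac12\sum_{j=1}^R\pm\delta_j\in Y^m(q)
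\]
for every choice of signs. Since $|\delta_j|\le\e$ and $\sum|\delta_j|\ge1$, one of these numbers is within $\e$ of $y$.
\end{proof}

To find small values of $P_w(q)$ we use redundant expansions with signed digits. For $m=1$ they resemble the sparse expansions studied in \cite{FS}. Put
\[
t=\frac{q^2-1}{q^2+1}\ \text{ if } m=1,\qquad t=\frac q{q+1}\ \text{ if } m\ge3,
\qquad J=[-t,t].
\]
Let $w^*$ be the word $001$ if $m=1$, and the single digit $k$ if $m\ge3$. The fixed point of $T_{w^*}$ is $1/(q^3-1)$ or $k/(q-1)$ respectively. The upper bound in \eqref{eq:range} says exactly that this fixed point is greater than $t$.

We now define the {\em moves} from a point $r\in J$. If $m\ge3$, they are the digits $e$ with $|e|\le k$ and $|qr-e|\le t$. If $m=1$ and $r\ne0$, they are the words $0^{g-1}\sigma$ with
\[
\sigma=\sgn r,\qquad g\ge3,\qquad 1-t<q^g|r|\le1+t.
\]
As $(1+t)/(1-t)=q^2$, the last condition holds for exactly two consecutive integers $g$. The larger one is at least $3$ and gives the {\em late} move. The smaller one, if it is at least $3$, gives the {\em early} move. The only move from $0$ is the digit $0$.

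In all cases a move $w$ is admissible, $T_w(r)\in J$, and $r$ has one or two moves. We call $r$ a {\em fork} if it has two; otherwise its move is {\em forced}. An {\em expansion} of $r$ is a sequence $e_1e_2\dots$ obtained by concatenating successive moves. It satisfies $r=\sum e_jq^{-j}$.

\begin{lemma}\label{lem:forced}
\begin{enumerate}
\item Let $m=1$ and $u=(1+t)q^{-4}$, so that $u>\frac14$. The forks are the points with $0<|r|\le u$. From $r>0$, an early move leads to a negative point and a late move to a point greater than $-u$. In particular, consecutive forced moves from non-zero points are all equal to $001$ or all equal to $00(-1)$.
\item Let $m\ge3$. Under consecutive forced moves a point first approaches $0$ monotonically without changing sign, then jumps into the interval $|r|<1/(q+1)$, and is then multiplied by $q$ repeatedly inside this interval. Any of these stages may be absent.
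\item From any point of $J$, finitely many forced moves lead to a fork or to $0$.
\item We have $Q(q)\in J$. If $q$ is not Pisot, then $Q(q)$ leads to a fork.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $u=2/(q^2(q^2+1))$. A move is late if $q^g|r|>(1+t)/q$ and early otherwise, and
\[
0<1-\frac{1+t}q=\frac{(q-1)^2}{q^2+1}<u.
\]
For (2), if $qr>k$, then the move is $k$, and $0<qr-k<r$. If $|qr|\le k$ and the move is forced, it leads to a point of modulus less than $1-t=1/(q+1)$. Finally, if $|r|<1/(q+1)$, then $0$ is a move.

Part (3) follows from (1) and (2), because $r-T_{w^*}(r)$ has a positive lower bound on $J$.

For (4), if $m=1$, then $|Q(q)|<0.21<u$, and $Q(q)=0$ only for a Pisot number. If $m\ge3$, then $0<Q(q)<k/q<t$. By the proof of (2), forced moves lead from $Q(q)$ to $0$ only if $qQ(q)$ is an integer in $(0,k)$. In that case $q$ is a quadratic Pisot number.
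\end{proof}

For $|\alpha|>1$, call $\sum e_j\alpha^{-j}$ the {\em $\alpha$-value} of the expansion $e_1e_2\dots$. Testing expansions at the conjugates of $q$ is an idea from \cite{EK,AK}.

\begin{Def}
A fork is {\em rigid} if $q$ is an algebraic integer and, for each conjugate $\alpha$ of $q$ with $|\alpha|>1$, all expansions of this fork have the same $\alpha$-value.
\end{Def}

We will show that $L_m(q)=0$ when no fork is rigid. The proof counts entropy scale by scale, in the spirit of \cite{Ho}, but it needs no lower bound for the distances between different sums. It uses the following simple fact.

\begin{lemma}\label{lem:scales}
Let $X$ be a real random variable with finitely many values and with entropy $h$ bits. For a value $x$, let $\nu(x)$ be the number of integers $\tau$ such that $2^{-\tau-2}<|x-x'|\le2^{-\tau}$ for some value $x'$. Then $\BE\,\nu(X)\ge h$.
\end{lemma}

\begin{proof}
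Cut the set of values at the midpoint of its convex hull, and repeat with each part until only single points remain. This defines a binary prefix code, whose expected length is at least $h$. Suppose that $x$ lies in a part of diameter $D\in(2^{-\tau-1},2^{-\tau}]$. Then one of the endpoints of this part is at a distance between $D/2$ and $D$ from $x$. Each cut at least halves the diameter, so different parts containing $x$ give different $\tau$. Hence $\nu(x)$ is at least the length of the codeword of $x$.
\end{proof}

\begin{lemma}\label{lem:main}
If no fork is rigid, then $L_m(q)=0$.
\end{lemma}

\begin{proof}
Forks exist, and for a Pisot number they are all rigid, so $q$ is not Pisot. Suppose that $L_m(q)>0$. By Lemma~\ref{lem:insert}, the non-zero values $P_w(q)$, with $w$ admissible, are bounded away from $0$.

\smallskip\noindent
\textbf{Step 1.} We find an admissible $w_0$ such that $d=P_{w_0}(q)\in J$ and $T_w(d)\ne0$ for every word $w$. If $q$ is not an algebraic integer, the empty word will do, because the $P_w$ are monic.

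Otherwise, by Lemma~\ref{lem:forced}~(4), there is a conjugate $\alpha$ with $|\alpha|>1$ for which $Q(q)$ has two expansions with different $\alpha$-values. One of these values differs from $Q(\alpha)$, so $|P_w(\alpha)|\to\infty$ along the prefixes of that expansion. Choose a prefix $w_0$, consisting of whole moves, with $|P_{w_0}(\alpha)|>\kappa/(|\alpha|-1)$. Appending digits can only increase this modulus. Hence $P_{w_0w}(\alpha)\ne0$, and so $P_{w_0w}(q)\ne0$.

Let $\Delta$ be the closure of $\{T_w(d)\mid w\text{ admissible}\}$, and put $K=\Delta\cap J$. Then $T_w(\Delta)\subset\Delta$ for admissible $w$, and $0\notin\Delta$.

\smallskip\noindent
\textbf{Step 2.} Call two words {\em separated} if $T_w\ne T_{w'}$ whenever $w$ and $w'$ are extensions of them of equal length. We show that there is an $N$ such that each $r\in K$ is mapped into $K$ by two separated admissible words of length at most $N$.

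Since $0\notin\Delta$, the point $r$ leads to a fork. Two expansions which take different moves there differ by $\pm1$ at the first position where they differ. If $q$ is not an algebraic integer, their long prefixes are therefore separated. If $q$ is an algebraic integer, take two expansions with different $\alpha$-values. Extensions of sufficiently long prefixes still have different values at $\alpha$, and hence, if their lengths are equal, at $q$.

We may assume that both prefixes consist of whole moves. After adding one more move if necessary, both map $r$ into the open interval $(-t,t)$. The same two words then serve for all points of $K$ near $r$, and $N$ exists by compactness. Fix such a pair of words for each $r\in K$.

\smallskip\noindent
\textbf{Step 3.} Starting from $d$, toss a fair coin to select one of the two words attached to the current point, apply this word, and repeat. We obtain a random sequence $e_1e_2\dots$ with admissible prefixes. The points $r_n=T_{e_1\dots e_n}(d)$ are uniformly bounded.

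A {\em block} of length $\ell\ge2$ is a set of positions $n+1,\dots,n+\ell$ with $n$ divisible by $\ell$. A {\em replacement} for it is a word $w$ of length $\ell$ which ends with $e_{n+\ell-1}e_{n+\ell}$ and for which $e_1\dots e_nw$ is admissible. The {\em effect} of the replacement is $q^{-n-\ell}(T_w(r_n)-r_{n+\ell})$. We say that the block {\em reaches} an integer $\tau$ if some effect has modulus in $(2^{-\tau-2},2^{-\tau}]$. The {\em depth} of $\tau$ is then $\tau-\lambda(n+\ell)$, where $\lambda=\log_2q$. There are finitely many words of length $\ell$, so the depth is at most some number $D(\ell)$.

Condition on the tosses which produce the first $n$ digits. The next $\lfloor\ell/N\rfloor-1$ words lie inside the block. By separation, the tosses which select them are determined by $r_{n+\ell}$. Condition also on the last two digits of the block, which costs at most $2\log_2(2\kappa+1)$ bits on average, and apply Lemma~\ref{lem:scales} to $q^{-n-\ell}r_{n+\ell}$. As $r_{n+\ell}$ is bounded, we find that the block reaches on average at least $\ell/N-C_0$ integers of depth at least $-C_0$, where $C_0$ does not depend on $n$ or $\ell$. Consequently, for any $E$ and all sufficiently large $\ell$, each block of length $\ell$ reaches on average at least $\ell/(2N)$ integers of depth at least $E$.

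Fix a small $\e>0$ and a large integer $s$. Put $E_1=\log_2(1/\e)$, and choose successively $\ell_1,E_2,\ell_2,\dots,E_s,\ell_s$ so that $\ell_i$ is sufficiently large for $E_i$ and
\[
E_{i+1}>E_i,\qquad E_{i+1}>D(\ell_i)+\lambda\ell_i.
\]
Let $n_1$ be a large common multiple of the $\ell_i$. Count the pairs consisting of a block of length $\ell_i$ in $[1,n_1]$, for some $i$, and an integer which it reaches with depth at least $E_i$. The expected number of pairs is at least $sn_1/(2N)$, and at most $2\lambda n_1$ different integers can occur. So, for some outcome, one integer $\tau$ occurs in at least $s/(4N\lambda)$ pairs.

The blocks in these pairs are disjoint. This is clear for blocks of the same length. If $i<i'$, the block of length $\ell_{i'}$ ends no later than $(\tau-E_{i'})/\lambda$, whereas the block of length $\ell_i$ begins after $(\tau-D(\ell_i))/\lambda-\ell_i$, which is larger.

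\smallskip\noindent
\textbf{Step 4.} Fix this outcome and, for each of these blocks, a replacement by which it reaches $\tau$. At least half of the effects have the same sign. Suppose that they are positive; the other case is symmetric. Let $n_2$ be the largest integer with $q^{n_2}2^{-\tau}\le\e$. By the choice of $E_1$, all our blocks lie in $[1,n_2]$.

Continue $e_1\dots e_{n_2}$ to the end of the current random word, which brings us into $J$. Then append a fixed number of copies of $w^*$, enough to map $J$ into $(-\infty,0)$. We obtain an admissible word $W$ of length between $n_2$ and $n_2+C$, with $-C\le T_W(d)<0$. Here $C$ does not depend on $\e$ or $s$.

Now make the replacements with positive effect in $W$, one after another. They preserve the last two digits of each block, so the word remains admissible. Each of them increases $T_W(d)$ by an amount between $\e/(4q)$ and $q^C\e$. If $s$ is large enough, the value eventually becomes positive. Hence $\Delta$ contains a point within $q^C\e$ of $0$. Since $\e$ is arbitrary, this contradicts $0\notin\Delta$.
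\end{proof}

Our last lemma is a martingale version of Landau's inequality for the Mahler measure. It is akin to the Szeg\H o--Kolmogorov formula for the prediction error.

\begin{lemma}\label{lem:jensen}
Let $Z_1,Z_2,\dots$ be uniformly bounded real random variables adapted to a filtration $(\CF_n)$, with $\CF_0$ trivial. Put $\xi_n=Z_n-\BE(Z_n\mid\CF_{n-1})$. Suppose that $\Phi(z)=\sum Z_nz^n$ is non-random at distinct points $z_1,\dots,z_p$, where $0<|z_i|<\rho<1$. Then
\[
\BE\sum_nZ_n^2\rho^{2n}\ \ge\ \prod_{i=1}^p\frac{\rho^2}{|z_i|^2}\cdot\BE\sum_n\xi_n^2\rho^{2n}.
\]
\end{lemma}

\begin{proof}
The function $\Phi_n=\BE(\Phi\mid\CF_n)-\BE(\Phi\mid\CF_{n-1})$ is analytic in the unit disc. It vanishes at each $z_i$, and its Taylor series begins with $\xi_nz^n$. Divide it by $z^n$ and by the factors $\rho(z-z_i)/(\rho^2-\overline{z_i}z)$, which have modulus $1$ on $|z|=\rho$. Evaluating the quotient at $0$, we see that the mean of $|\Phi_n|^2$ over $|z|=\rho$ is at least $\xi_n^2\rho^{2n}\prod(\rho/|z_i|)^2$. It remains to take expectations, sum over $n$, and use the orthogonality of martingale differences and Parseval's identity.
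\end{proof}

\section{Main results}

We keep the assumption \eqref{eq:range}. Note that the numbers which are not Perron include all those which are not algebraic integers.

\begin{thm}\label{thm:1}
If $q$ is not a Perron number, then $L_m(q)=0$. For $m=1$ the same is true if $q$ has a real conjugate less than $-1$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:main}, it suffices to assume that $q$ is an algebraic integer with a rigid fork and to derive a contradiction. There are three cases.

\smallskip\noindent
\textbf{Case 1.} $m=1$ and $q$ has a conjugate $\alpha<-1$. The two moves from a fork put the same non-zero digit at two consecutive positions. We can therefore always choose the move for which this digit, say $e_j$, satisfies $e_j\alpha^{-j}>0$. By Lemma~\ref{lem:forced}~(1), the non-zero forced digits which follow before the next fork are all equal and occupy the positions $j+3,j+6,\dots$. Their contributions to the $\alpha$-value alternate in sign and decrease in modulus, so their sum has modulus at most $|\alpha|^{-j-3}$. Thus every fork has an expansion with positive $\alpha$-value. The opposite choices give one with negative $\alpha$-value, so no fork is rigid.

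\smallskip\noindent
\textbf{Case 2.} $q$ has a conjugate $\alpha$ with $|\alpha|>q$. We use the rigid fork to select one expansion for each point of $J$.

If $m\ge3$, the two moves from the rigid fork lead to $y$ and $y-1$, for some $y\in(0,1)$. At a point $r$ we choose the integer $e$ with $y-1\le qr-e<y$, and replace it by $k\sgn e$ if $|e|>k$. Call $r$ a {\em cut} if $qr-e=y$ for some integer $e$ with $-k\le e<k$.

If $m=1$, we may assume by symmetry that the rigid fork is positive. Its moves lead to $y-1$ and $qy-1$, where $1-t<y<qy\le1+t$. At a point $r\ne0$ we choose the move given by the least $g\ge3$ with $q^g|r|\ge y$. The cuts are the points $\pm yq^{-g}$ with $g\ge3$.

In both cases a cut is a fork whose moves lead, up to a common sign, to the same two points as those of the rigid fork. So all expansions of a cut have the same $\alpha$-value. Let $F(r)$ be the $\alpha$-value of the selected expansion of $r$. As $r'\to r$ from either side, the selected expansion of $r'$ converges to an expansion of $r$. This limit agrees with the selected expansion of $r$ until a cut is reached, if one ever is. Hence $F$ is continuous on $J$.

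Choose $\ell$ with $q^\ell+2<|\alpha|^\ell$. Let $e_1e_2\dots$ be the selected expansion of $r$. The digits $e_{n+1},\dots,e_{n+\ell}$ depend only on the two preceding digits and on $T_{e_1\dots e_n}(r)$, and they are piecewise constant in the latter, with finitely many breakpoints. Let $\eta>0$ be less than the distance between any two of these breakpoints. Consider an interval of length at most $\eta q^{-n}$ on which the first $n$ digits are constant. Apart from finitely many points, it splits into at most two intervals on which the first $n+\ell$ digits are constant, and hence into at most $q^\ell+2$ such intervals of length at most $\eta q^{-n-\ell}$.

By induction, $J$ is covered, apart from finitely many points, by $O((q^\ell+2)^j)$ intervals on which the first $j\ell$ digits are constant. The oscillation of $F$ on each of them is $O(|\alpha|^{-j\ell})$. Letting $j\to\infty$ and using continuity, we get $F\equiv F(0)=0$. But rigidity gives $F(y)=1+F(y-1)$ if $m\ge3$, and $1+F(y-1)=\alpha^{-1}(1+F(qy-1))$ if $m=1$. This is a contradiction.

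\smallskip\noindent
\textbf{Case 3.} All conjugates of $q$ have modulus at most $q$, and exactly $h\ge2$ of them, counting $q$ itself, have modulus $q$. As in \cite{SS}, we use Boyd's theorem \cite{Boyd}, by which the minimal polynomial of $q$ is then a polynomial in $x^h$. So $q\zeta$ is a conjugate of $q$ whenever $\zeta^h=1$.

Take two expansions of the rigid fork which begin with different moves. Let $(c_j)$ be their difference and let $c_n=\pm1$ be its first non-zero term. We have $\sum c_j(q\zeta)^{-j}=0$ for all these $\zeta$. Therefore $\sum_{i\ge0}c_{n+hi}q^{-hi}=0$, and
\begin{equation}\label{eq:class}
1\le\sum_{i\ge1}|c_{n+hi}|q^{-hi}\le\frac{2\kappa}{q^h-1}.
\end{equation}
This is impossible if $m\ge3$, since $q^2>2k+1$. It is also impossible if $m=1$ and $h\ge4$, since $q^4>4$.

If $m=1$ and $h=3$, the expansion which begins with the late move has a non-zero digit at the position $n+1$, and hence a zero at $n+3$. So $|c_{n+3}|\le1$, and the sum in \eqref{eq:class} is at most $q^{-3}+2q^{-3}/(q^3-1)<1$. Finally, if $m=1$ and $h=2$, then $-q$ is a conjugate and Case~1 applies.
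\end{proof}

We turn to Perron numbers. The {\em Mahler measure} $M(q)$ of an algebraic integer $q$ is the product of $|\alpha|$ over all its conjugates with $|\alpha|>1$, including $q$.

\begin{thm}\label{thm:2}
Let $q$ be an algebraic integer. Then $L_m(q)=0$ in each of the following cases:
\begin{enumerate}
\item $m=1$ and $M(q)>2\sqrt5$;
\item $m=1$, $q\le\frac32$ and $M(q)>2\sqrt2$;
\item $m\ge3$ and $M(q)\ge5q$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $r_0$ is a rigid fork. Expand it at random, tossing a fair coin at every fork, and let $\CF_n$ be generated by $e_1,\dots,e_n$. The {\em time} of a fork visited by the expansion is the first position at which its two moves differ. At such a position $e_n-\BE(e_n\mid\CF_{n-1})=\pm\frac12$, and at all other positions this difference is zero. For $\rho<1$ put
\[
S(\rho)=\BE\sum_j\rho^{2j}>0,
\]
where $j$ runs over the times of the forks visited.

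In each case we define variables $Z_n$ with $\xi_n=\pm(e_n-\BE(e_n\mid\CF_{n-1}))$, so that $\BE\sum\xi_n^2\rho^{2n}=S(\rho)/4$. We then distribute the sum $\sum Z_n^2$ among the forks. A fork with time $j$ will only be charged for terms with $n\ge j$. If the conditional expectation of each charge is at most $A$, then $\BE\sum Z_n^2\rho^{2n}\le AS(\rho)$. Lemma~\ref{lem:jensen} with $\rho\to1$ then gives
\begin{equation}\label{eq:charge}
\prod_i|z_i|^{-2}\le4A
\end{equation}
for any distinct non-zero points $z_i$ of the open unit disc at which $\sum Z_nz^n$ is non-random.

\smallskip\noindent
(1) Put $Z_n=e_n-e_{n-3}$, with $e_n=0$ for $n\le0$. By rigidity, we may take for the $z_i$ the reciprocals of all conjugates of modulus greater than $1$.

Group the non-zero digit placed at a fork with the non-zero forced digits which follow it. These digits occur at intervals of three. By Lemma~\ref{lem:forced}~(1), they are all equal after a late move, and they change sign at most once after an early move. Taken alone, the group therefore contributes $2$ to $\sum Z_n^2$ in the first case and at most $6$ in the second. It interacts with the preceding group only if it begins exactly three positions after that group ends. This requires an early move, and adds at most $2$. So we may take $A=\frac12\cdot2+\frac12\cdot8=5$, and \eqref{eq:charge} gives $M(q)^2\le20$.

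\smallskip\noindent
(2) Put $Z_n=e_n$ and take the same $z_i$. For $q\le\frac32$ we have $t\le\frac5{13}$, whence $q^3(q^3t-1)-1\le\frac5{832}<u$. So a fork is followed by at most two non-zero forced digits.

Moreover, such digits can follow only one of its two moves. Indeed, up to sign the moves lead to $y-1<0$ and $qy-1>-u$. If both $1-y$ and $qy-1$ exceeded $u$, we would have $q-1>(q+1)u>0.6$, which is false. Thus we may take $A=2$, and $M(q)^2\le8$.

\smallskip\noindent
(3) Put $r_n=T_{e_1\dots e_n}(r_0)$ and $Z_n=r_n-r_{n-1}$. Since
\[
(1-qz)\sum_{n\ge1}r_nz^n=qr_0z-\sum_{n\ge1}e_nz^n,
\]
we may take for the $z_i$ the reciprocals of all conjugates $\alpha\ne q$ with $|\alpha|>1$.

Charge each fork for its own move and for the forced moves which follow. Its own move contributes at most $4$. By Lemma~\ref{lem:forced}~(2), the first two stages of forced moves cover a total distance of at most $1+\frac1{q+1}<\frac43$, and the third stage at most $\frac13$. So the forced moves contribute less than $2$. We may take $A=6$, and $M(q)^2\le24q^2$.

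\smallskip
In each case the bound contradicts the hypothesis. Hence no fork is rigid, and Lemma~\ref{lem:main} applies.
\end{proof}

\begin{cor}
If $\sqrt2<q<q_1$ and $L(q)>0$, then $q$ is a Perron number with $M(q)\le2\sqrt5$ and with no conjugate in $(-\infty,-1)$. If $m\ge3$ is odd, $k+1<q<q_m$ and $L_m(q)>0$, then $q$ is a Perron number with $M(q)<5q$.
\end{cor}

\section{Examples}

\begin{example}
Theorem~\ref{thm:1} gives $L(q)=0$ for every rational or transcendental $q\in(\sqrt2,q_1)$. In particular, $L(3/2)=0$.
\end{example}

\begin{example}
Let $q\approx1.43513$ be the positive root of $x^6=x^4+x^2+x+1$. The polynomial is irreducible modulo $2$. So $q$ is a Perron number and a root of a polynomial with coefficients $0,\pm1$, and it has a conjugate $\alpha\approx-1.243$. By Theorem~\ref{thm:1}, $L(q)=0$.
\end{example}

\begin{example}
Let $q\approx1.48512$ be the positive root of $x^6=2x^4+1$. Its square is a cubic Pisot number. If $-q$ were not a conjugate of $q$, the minimal polynomial $f$ of $q$ would satisfy $f(x)f(-x)=1+2x^4-x^6$. Then $f(1)f(-1)=2$, although $f(1)$ and $f(-1)$ have the same parity. Thus $q$ is not Perron, and $L(q)=0$.
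\end{example}

\begin{example}
All roots of $x^5=x^2+x+3$ lie outside the closed unit disc, so the polynomial is irreducible. Its only real root $q\approx1.45775$ is a Perron number with $M(q)=3$. Theorem~\ref{thm:1} does not apply, but Theorem~\ref{thm:2}~(2) gives $L(q)=0$.
\end{example}

\begin{example}
We have $q_3=1+\sqrt2$ and $q_5\approx3.56155$, while $\CG(3)\approx2.73205$ and $\CG(5)\approx3.79129$. Theorem~\ref{thm:1} shows, for instance, that $L_3(\sqrt5)=L_5(7/2)=0$.
\end{example}

\begin{example}\label{ex:salem}
The Salem number $q\approx1.50614$, a root of $x^6-x^5-x^3-x+1$, lies in the range \eqref{eq:range} but is not covered by either theorem. Its only conjugate outside the closed unit disc is $q$ itself, so all forks are rigid.
\end{example}

\section{Final remarks and open problems}\label{sec:final}

\subsection{} Our results fall short of Komornik's conjecture in two ways. They say nothing about $q_1\le q<\frac{1+\sqrt5}2$. Below $q_1$ they leave open some Perron numbers of small Mahler measure, among them all Salem numbers in $(\sqrt2,q_1)$.

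\subsection{} The constant $q_1$ enters the proof twice. In Lemma~\ref{lem:insert} it allows two free digits to make up for one prescribed digit. In the definition of moves it leaves room for two choices. To go further, one would presumably have to let the corrections depend on the number being approximated.

\subsection{} Can a rigid fork exist when $q$ has a conjugate $\alpha\ne q$ with $|\alpha|>1$? By Lemma~\ref{lem:main}, a negative answer would leave only Pisot and Salem numbers as possible exceptions in the range \eqref{eq:range}. A related question arises in \cite{Ba2}: if $q<\frac{1+\sqrt5}2$ and all expansions of some interior point together produce only finitely many remainders, must $q$ be Pisot?

\subsection{} Is $L(q)=0$ for the number in Example~\ref{ex:salem}? More generally, is $L_m(q)=0$ for every odd $m$ and every non-Pisot $q<\CG(m)$?

\end{document}
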